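\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\begin{document}

\title{\textbf{Weak Stability of $\ell_1$-minimization Methods via an Exchange Argument}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Zhao, Jiang and Luo proved that standard
$\ell_1$-minimization is weakly stable exactly when the transposed design matrix
has the weak range space property. Under this property, they bounded the
reconstruction error of the noise-free model and of three noisy models in terms
of Robinson's constants. We derive all four bounds from one inequality with a
short elementary proof. The idea is to choose the optimal solution nearest to a
best $k$-term approximation of the data and to exchange a null vector between
the two. Neither Hoffman's error bound nor a polytope approximation of the
$\ell_2$-ball is needed. The constants in the inequality are explicit and depend
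only on the design matrix and the norm measuring the noise. A single test vector
compares them with Robinson's constants, so the original bounds follow with
their original coefficients.

\section{Introduction}

Real data are rarely exactly sparse, and their measurements are rarely exact. A
reconstruction method is useful only if its error is controlled by these two
defects. We study this question for the problem
\begin{equation}\label{BP}
\min_z\{\|z\|_1:\ \|Az-y\|_p\le\varepsilon\}.
\end{equation}
Throughout, $A\in\mathbb{R}^{m\times n}$ has rank $m<n$, $y\in\mathbb{R}^m$,
$\varepsilon\ge0$ and $1\le p\le\infty$. The case $\varepsilon=0$ is called
standard $\ell_1$-minimization. The lack of sparsity of a vector $x$ is measured
by
$$\sigma_k(x)_1=\min\{\|x-z\|_1:\ \|z\|_0\le k\}.$$
Following \cite{ZJL}, we call (\ref{BP}) \emph{weakly stable} (robustly so, if
$\varepsilon>0$) when each feasible $x$ lies within distance
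$C_1\sigma_k(x)_1+C_2\varepsilon$ of some optimal solution, with $C_1,C_2$
independent of $x$.

Classical stability results assume a restricted isometry property or a null
space property (NSP); see \cite{CRT,FR}. Zhao, Jiang and Luo \cite{ZJL} showed
that a milder condition, the weak range space property (RSP) of order $k$ of
$A^T$, characterizes the weak stability of standard $\ell_1$-minimization. They
also showed that it gives robust weak stability for $p=1,2,\infty$. For each of
the four models, they construct a dual feasible point of a linear program and
apply Hoffman's error bound \cite{H}, with Robinson's constant \cite{R73}, to
the primal-dual optimality system. The case $p=2$ also requires Dudley's
polytope approximation of the ball, a convergence theorem for the approximating
solution sets, and a perturbation estimate for projections. It leaves an
additive tolerance in the bound. The later extensions \cite{ZL,XZ} likewise rest
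on Hoffman's bound.

The purpose of this paper is to give a simpler proof of the results of
\cite{ZJL}. We show that, under the weak RSP, every $x\in\mathbb{R}^n$ admits an
optimal solution $x^*$ with
\begin{equation}\label{main}
\|x-x^*\|_2\le\chi\left\{\sigma_k(x)_1+c_q\left(\|Ax-y\|_p+\varepsilon\right)\right\},
\end{equation}
where $1/p+1/q=1$,
$$c_q=\|(AA^T)^{-1}A\|_{\infty\to q},$$
and $\chi$ is an explicit constant determined by $A$. The proof takes place in
$\mathbb{R}^n$ and is the same for all $p$ and $\varepsilon$. We then check that
$\chi$ is at most each of the four Robinson's constants of \cite{ZJL}.

The ingredients have a long history. Exchanging a sign-compatible null vector
between two solutions is the standard device behind proximity theorems in
network, integer and separable convex optimization \cite{GV,CGST,HS}. The
constant $\chi$ is a Euclidean variant of the circuit imbalance measure surveyed
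in \cite{ENV}. Also closely related is the Lipschitz dependence of solution sets
on the right-hand side, known for linear programs \cite{MS} and studied for
$\ell_1$-problems in \cite{MWY,YYZ}. None of these results is invoked below. Our
contribution is to apply the exchange at the best $k$-term approximation and to
compare the resulting constant with Robinson's.

Section 2 recalls the weak RSP and its necessity, and proves a lemma of linear
algebra. Section 3 proves (\ref{main}) and the characterization of weak
stability. Section 4 recovers the four bounds of \cite{ZJL} as they were stated.

\emph{Notation.} We write $e$ for a vector of ones, $e_j$ for the $j$th
coordinate vector, $\mathrm{supp}(x)$ for the support of $x$, and $\|x\|_0$ for
its size. Vector inequalities, $|x|$, $(x)^+=\max\{x,0\}$ and
$(x)^-=\min\{x,0\}$ are understood entrywise. The null space of $A$ is
$\mathcal{N}(A)$, and its orthogonal complement is the range $\mathcal{R}(A^T)$.
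The submatrix of $A$ with columns indexed by $B$ is $A_B$. We set
$\|M\|_{p\to q}=\max_{\|x\|_p\le1}\|Mx\|_q$, so that $\|M\|_{1\to2}$ is the
largest Euclidean norm of a column of $M$. Finally, $A^\dagger=A^T(AA^T)^{-1}$.
Thus $AA^\dagger=I$ and, by transposition, $\|A^\dagger\|_{p\to1}=c_q$ when
$1/p+1/q=1$.

\section{Weak RSP of order $k$ of $A^T$ and basis projections}

We begin with the matrix property introduced in \cite{ZJL}.

\medskip
\textbf{Definition 2.1.} The matrix $A^T$ has the \emph{weak RSP of order $k$}
if, whenever $S_1,S_2\subseteq\{1,\dots,n\}$ are disjoint and
$|S_1|+|S_2|\le k$, some $\eta\in\mathcal{R}(A^T)$ with $\|\eta\|_\infty\le1$
equals $1$ on $S_1$ and $-1$ on $S_2$.

\medskip
The proof of its necessity in \cite[Theorem 2.3]{ZJL} is already short. We
include that argument for completeness.

\medskip
\textbf{Theorem 2.2.} \emph{If standard $\ell_1$-minimization is weakly stable
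for every $y\in\{Ax:\|x\|_0\le k\}$, then $A^T$ has the weak RSP of order $k$.}

\medskip
\emph{Proof.} Given $S_1,S_2$, let $x$ equal $1$ on $S_1$, $-1$ on $S_2$ and $0$
elsewhere. Since $\sigma_k(x)_1=0$, weak stability for $y=Ax$ shows that $x$
minimizes $\|\cdot\|_1$ on $x+\mathcal{N}(A)$. At a minimizer over an affine
set, a finite convex function has a subgradient orthogonal to the directions of
that set \cite[Theorem 27.4]{R70}. Here such a subgradient lies in
$\mathcal{R}(A^T)$, has entries in $[-1,1]$, and equals $1$ on $S_1$ and $-1$ on
$S_2$. \hfill$\Box$

\medskip
Call $B\subseteq\{1,\dots,n\}$ a \emph{basis} if $A_B$ is square and invertible.
Let $P_Bz$ be the unique vector supported in $B$ with $AP_Bz=Az$. Thus the
matrix $P_B$ has the rows of $A_B^{-1}A$ in the positions $B$ and zero rows
elsewhere. Define
\begin{equation}\label{chi}
\chi=\max\{\|e_j-P_Be_j\|_2:\ B\text{ is a basis},\ j\notin B\}.
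\end{equation}
For $j\in B$ we have $P_Be_j=e_j$, and for $j\notin B$ we have
$\|e_j-P_Be_j\|_2^2=1+\|P_Be_j\|_2^2$. Hence $\chi\ge1$, and all columns of $P_B$
and $I-P_B$ have norm at most $\chi$. Let $\mathcal{P}$ be the convex hull of
the matrices $P_B$. By convexity, every $P\in\mathcal{P}$ satisfies
\begin{equation}\label{P}
\|P\|_{1\to2}\le\chi,\qquad\|I-P\|_{1\to2}\le\chi,\qquad
P=0\text{ on }\mathcal{N}(A).
\end{equation}

We say that $d$ \emph{conforms to} $h$ if $d_ih_i>0$ whenever $d_i\ne0$. This
relation is transitive. The next lemma is a form of the familiar fact that a
bounded polyhedron is the convex hull of its vertices.

\medskip
\textbf{Lemma 2.3.} \emph{If no nonzero vector of $\mathcal{N}(A)$ conforms to
$h$, then $h=Ph$ for some $P\in\mathcal{P}$.}

\medskip
\emph{Proof.} We use induction on $\|h\|_0$. If the columns of $A$ indexed by
$\mathrm{supp}(h)$ are independent, extend this set to a basis $B$. Then
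$h=P_Bh$.

Otherwise, take a nonzero $d\in\mathcal{N}(A)$ supported in $\mathrm{supp}(h)$.
Neither $d$ nor $-d$ conforms to $h$, so the products $d_ih_i$ take both signs.
We can therefore move from $h$ in each of the directions $d$ and $-d$ until a
nonzero entry first vanishes. The two endpoints $h',h''$ conform to $h$, so they
inherit the hypothesis, and they have smaller supports. By induction and
(\ref{P}), there are $P',P''\in\mathcal{P}$ with $h'=P'h'=P'h$ and
$h''=P''h''=P''h$. Since $h$ is a convex combination of $h'$ and $h''$, the same
combination of $P'$ and $P''$ fixes $h$. \hfill$\Box$

\section{Weak stability in noise-free and noisy settings}

We can now treat all the models (\ref{BP}) at once.

\medskip
\textbf{Theorem 3.1.} \emph{Let $A^T$ have the weak RSP of order $k$, and let
$y\in\mathbb{R}^m$, $\varepsilon\ge0$ and $1\le p\le\infty$. For every
$x\in\mathbb{R}^n$, some optimal solution $x^*$ of (\ref{BP}) satisfies
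(\ref{main}).}

\medskip
\emph{Proof.} Choose $\widehat{x}$ with $\|\widehat{x}\|_0\le k$ and
$\|x-\widehat{x}\|_1=\sigma_k(x)_1$. The weak RSP gives
$\eta\in\mathcal{R}(A^T)$ with $\|\eta\|_\infty\le1$ and
$\eta^T\widehat{x}=\|\widehat{x}\|_1$. Hence
\begin{equation}\label{opt}
\|\widehat{x}+d\|_1\ge\eta^T(\widehat{x}+d)=\|\widehat{x}\|_1
\quad\text{for all }d\in\mathcal{N}(A).
\end{equation}
The feasible set of (\ref{BP}) is nonempty and closed, so the optimal set is
nonempty and compact. Let $x^*$ be an optimal solution nearest to $\widehat{x}$
in the $\ell_2$-norm, and put $h=x^*-\widehat{x}$.

Suppose that a nonzero $d\in\mathcal{N}(A)$ conforms to $h$, and scale it so that
$|d|\le|h|$. The numbers $\widehat{x}_i+d_i$ and $x_i^*-d_i$ lie between
$\widehat{x}_i$ and $x_i^*$, and their sum is $\widehat{x}_i+x_i^*$. Convexity of
the absolute value, applied in each coordinate, gives
\begin{equation}\label{exchange}
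\|\widehat{x}+d\|_1+\|x^*-d\|_1\le\|\widehat{x}\|_1+\|x^*\|_1.
\end{equation}
By (\ref{opt}) and (\ref{exchange}), the feasible vector $x^*-d$ is optimal too.
But $\|h-d\|_2<\|h\|_2$, contrary to the choice of $x^*$.

Thus Lemma 2.3 gives $P\in\mathcal{P}$ with $(I-P)x^*=(I-P)\widehat{x}$. Also
$P=PA^\dagger A$, because $I-A^\dagger A$ maps into $\mathcal{N}(A)$. Therefore
$$x-x^*=(I-P)(x-\widehat{x})+PA^\dagger(Ax-Ax^*),$$
and (\ref{P}) yields
$$\|x-x^*\|_2\le\chi\,\sigma_k(x)_1+\chi\,c_q\|Ax-Ax^*\|_p.$$
Since $\|Ax-Ax^*\|_p\le\|Ax-y\|_p+\varepsilon$, this proves (\ref{main}).
\hfill$\Box$

\medskip
For feasible $x$, the right-hand side of (\ref{main}) is at most
$\chi\sigma_k(x)_1+2\chi c_q\varepsilon$. Together with Theorem 2.2, this gives
the characterization in \cite[Corollary 3.3]{ZJL} and its robust counterpart.

\medskip
\textbf{Corollary 3.2.} \emph{The matrix $A^T$ has the weak RSP of order $k$ if
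and only if standard $\ell_1$-minimization is weakly stable for every
$y\in\{Ax:\|x\|_0\le k\}$. In that case (\ref{BP}) is weakly stable for all
$y$, $\varepsilon$ and $p$, with $C_1=\chi$ and $C_2=2\chi c_q$.}

\medskip
\textbf{Remark 3.3.} Suppose that $A$ has the NSP of order $k$, that is,
$\sum_{i\in S}|d_i|<\sum_{i\notin S}|d_i|$ whenever $0\ne d\in\mathcal{N}(A)$ and
$|S|\le k$. The triangle inequality then gives
$\|\widehat{x}+d\|_1>\|\widehat{x}\|_1$ for such $d$, so (\ref{exchange})
contradicts the optimality of $x^*$ directly. Hence (\ref{main}) holds for
\emph{every} optimal solution. This covers the hypotheses of Corollaries 3.5,
4.5 and 5.7 of \cite{ZJL}, each of which implies the NSP.

\section{Error bounds with Robinson's constants}

Weak stability is now proved. The only task of this section is to express the
bounds with the coefficients used in \cite{ZJL}, whose definition we first
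recall. Robinson's constant \cite{R73} of a linear system $M'z\le b'$,
$M''z=b''$ is the finite number
$$\gamma=\sigma_{\infty,2}(M',M'')=\max_N\ \max_{(b,\zeta)}\
\min_{\lambda,\mu}\left\{\|(\lambda,\mu)\|_\infty:\
(\lambda_N,-\lambda)\le b,\ (M')^T\lambda+(M'')^T\mu=\zeta\right\}.$$
Here $N$ runs over the sets of row indices of $M'$, and $(b,\zeta)$ runs over
the vectors of $\ell_2$-norm at most one for which the inner constraints are
consistent. Taking $b=0$ and scaling, we see that if
\begin{equation}\label{rep}
(M')^T\lambda+(M'')^T\mu=\zeta,\qquad\lambda\ge0,\qquad\lambda_N=0
\end{equation}
has a solution, then it has one with $\|\lambda\|_\infty\le\gamma\|\zeta\|_2$.

The four constants of \cite{ZJL} belong to the systems in Lemmas 3.1, 4.1, 4.3
and 5.5 of that paper. We need only the form of these systems, and not the
assertions of the lemmas. After renaming variables, each system consists of
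\begin{equation}\label{sys}
\pm x\le t,\quad(t,u,v)\ge0,\quad u+v\le e,\quad A^T\omega=u-v,\quad
e^Tt=y^T\omega-\varepsilon s,
\end{equation}
together with one line of the following table. The symbols $\omega$ and $s$
abbreviate the linear expressions shown, and $\varepsilon>0$ in the last three
lines.
$$
\begin{array}{l|l|l|c|c}
\text{model}&\text{measurement constraints}&\text{other constraints}&\omega&s\\ \hline
\varepsilon=0&Ax=y&\text{none}&w&0\\
p=\infty&\pm(Ax-y)\le\varepsilon e&(w,w')\ge0&w-w'&e^T(w+w')\\
p=1&\pm(Ax-y)\le r,\ e^Tr\le\varepsilon,\ r\ge0&(w,w',\rho)\ge0,\ w+w'\le\rho e&w-w'&\rho\\
p=2&G^T(Ax-y)\le\varepsilon e&w\ge0&-Gw&e^Tw
\end{array}
$$
In the last line, $G\in\mathbb{R}^{m\times\widehat{N}}$ may be any matrix whose
columns include $\pm e_1,\dots,\pm e_m$. In \cite{ZJL}, it is a particular
matrix of this kind, formed by the normals of a polytope chosen according to a
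tolerance $\varepsilon'>0$.

\medskip
\textbf{Lemma 4.1.} \emph{Robinson's constant $\gamma$ of each of these four
systems satisfies $\gamma\ge\chi$.}

\medskip
\emph{Proof.} Let $B$ and $j$ attain the maximum in (\ref{chi}), and put
$g=e_j-P_Be_j$. Then $Ag=0$, $\|g\|_2=\chi$, $g_j=1$, and $g$ vanishes outside
$B\cup\{j\}$. Let $\zeta$ have $x$-component $g$ and all other components zero.
Let $N$ index the rows $\pm x_i-t_i\le0$ with $i\in B$.

Consider any $z$ with $M''z=0$ and $(M'z)_l\le0$ for all $l\notin N$. In every
line of the table, these homogeneous constraints give $Ax=0$ and $s\ge0$. From
$u,v\ge0$ and $u+v\le0$ we get $u=v=0$, so $A^T\omega=0$ and $\omega=0$. Then
$e^Tt=-\varepsilon s\le0$, whence $t=0$ and $x_i=0$ for $i\notin B$. Since $A_B$
is invertible, $x=0$. In particular, $\zeta^Tz=0$ for every such $z$.

By Farkas' lemma, (\ref{rep}) is therefore solvable, and we choose a solution
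with $\|\lambda\|_\infty\le\gamma\chi$. We have $M''\zeta=0$, and the only rows
of $M'$ outside $N$ that do not vanish at $\zeta$ are $x_j-t_j$ and $-x_j-t_j$,
with values $1$ and $-1$. Multiplying (\ref{rep}) by $\zeta^T$ gives
$$\chi^2=\lambda^TM'\zeta\le\|\lambda\|_\infty\le\gamma\chi,$$
as required. \hfill$\Box$

\medskip
We obtain Theorems 3.2, 4.2, 4.4 and 5.6 of \cite{ZJL}, in this order. The
constant called $c$ there is $c_\infty$ here.

\medskip
\textbf{Theorem 4.2.} (Zhao, Jiang and Luo) \emph{Let $A^T$ have the weak RSP of
order $k$. Consider one of the four models, and let $\gamma$ be Robinson's
constant of its system. For every $x\in\mathbb{R}^n$, with $\phi=Ax-y$, there is
an optimal solution $x^*$ of (\ref{BP}) such that $\|x-x^*\|_2$ is at most}
$$
\begin{array}{ll}
\gamma\left\{2\sigma_k(x)_1+(1+c_\infty)\|\phi\|_1\right\}&(\varepsilon=0),\\[4pt]
\gamma\left\{\|(\phi-\varepsilon e)^+\|_1+\|(\phi+\varepsilon e)^-\|_1
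+2\sigma_k(x)_1+c_1\varepsilon+c_1\|\phi\|_\infty\right\}&(p=\infty),\\[4pt]
\gamma\left\{(\|\phi\|_1-\varepsilon)^++2\sigma_k(x)_1
+c_\infty(\varepsilon+\|\phi\|_1)\right\}&(p=1),\\[4pt]
2\gamma\{\widehat{N}(\|\phi\|_2-\varepsilon)^++2\sigma_k(x)_1
+c_1\varepsilon+c_2\|\phi\|_2\}+2\varepsilon'&(p=2).
\end{array}
$$
\emph{For feasible $x$, the error is thus at most, respectively,}
$$2\gamma\sigma_k(x)_1,\quad
2\gamma\{\sigma_k(x)_1+c_1\varepsilon\},\quad
2\gamma\{\sigma_k(x)_1+c_\infty\varepsilon\},\quad
4\gamma\sigma_k(x)_1+2\gamma(c_1+c_2)\varepsilon+2\varepsilon'.$$

\emph{Proof.} Apply Theorem 3.1, taking $p=1$ when $\varepsilon=0$. Since
$\chi\le\gamma$ and $c_2\le c_1$, each of the first four expressions is at least
the right-hand side of (\ref{main}). For feasible $x$, use
$\|\phi\|_p\le\varepsilon$. \hfill$\Box$

\section{Conclusions}

Under the weak RSP, a best $k$-term approximation is an $\ell_1$-minimizer for
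its own measurements. One exchange then shows that its difference from the
nearest optimal solution of (\ref{BP}) is fixed by an average of basis
projections. This gives weak stability for every $\ell_p$-constraint, with or
without noise. The resulting estimate implies the four bounds of \cite{ZJL}. It
also has coefficients independent of $y$ and $\varepsilon$, and it removes the
tolerance $\varepsilon'$ and the polytope size $\widehat{N}$ from the
quadratically constrained case.

\end{document}
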